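# A short proof of the non-monotonicity of moments of random simplex volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichenwallner and Reitzner proved that the $k$-th moment of the volume of a random simplex in a convex body is monotone under inclusion in the plane exactly when $k\le 2$, and is not monotone in $\mathbb R^3$ when $k\ge2$. We give a short proof that uses one construction for both dimensions and all exponents. The counterexamples are verified from first principles and come down to four comparisons of fractions.

## 1. Introduction

Throughout, $k$ is a positive integer. Let $X_0,\dots,X_d$ be independent uniform points in a convex body $K\subset\mathbb R^d$, and put
$$V_K=\operatorname{vol}\operatorname{conv}(X_0,X_1,\dots,X_d),\qquad V_{K,x}=\operatorname{vol}\operatorname{conv}(x,X_1,\dots,X_d).$$
The $k$-th moment is *monotone* in dimension $d$ if $K\subseteq L$ implies $\mathbb EV_K^k\le \mathbb EV_L^k$. The critical exponent $k_d$ is defined by requiring that monotonicity holds for all $k<k_d$ and fails for all $k\ge k_d$. The main theorem of Reichenwallner and Reitzner [9] states that $k_2=3$ and $k_3\in\{1,2\}$. We prove it in the following form.

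**Theorem 1.**

(a) *If $K\subseteq L$ are planar convex bodies, then $\mathbb EV_K^k\le\mathbb EV_L^k$ for $k=1,2$.*

(b) *There are convex polygons $K\subset L$ with $\mathbb EV_K^k>\mathbb EV_L^k$ for all $k\ge3$.*

(c) *There are convex polytopes $K\subset L$ in $\mathbb R^3$ with $\mathbb EV_K^k>\mathbb EV_L^k$ for all $k\ge2$.*

**Previous work.** The question is due to Meckes. Rademacher [8] proved (a). He also disproved monotonicity for $d\ge4$, and for large $k$ when $d=2,3$. His method is to find a boundary point $x$ with $\mathbb EV_{K,x}^k<\mathbb EV_K^k$, push it outwards, and cut off the resulting tip. On numerical evidence he proposed a simplex and the centroid of a facet as an example. We use both ideas.

The proof in [9] quotes (a) and Rademacher's reduction to boundary points, and then treats two examples.

- Half-balls cover $d=3$, $k\ge2$ and $d=2$, $k\ge11$. This uses the Blaschke–Groemer inequality, two moment formulas of Miles, and estimates for volumes of balls.
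- A triangle covers $d=2$, $3\le k\le10$. This uses the moment formula of Reed and Alagar, a second exact formula derived by Blaschke–Petkantschin integration, and a table of eight cases.

Kunis, Reichenwallner and Reitzner [5] later settled the remaining case $d=3$, $k=1$. They combined the known value of $\mathbb EV_T$ for a tetrahedron $T$ [1] with a computer calculation of thirteen even moments.

**What is new.** Our proof of (b) and (c), in Sections 2 and 3, is self-contained and uses none of these results. The main new step is Lemma 4, which bounds all the required moments from below by expanding a determinant along one row. The upper bounds then need only three elementary integrals. The proof also gives a single pair of bodies for all exponents, whereas in [9] the pair depends on $k$.

For completeness, Section 4 gives a shortened version of Rademacher's proof of (a). Section 5 is not needed for Theorem 1. It shows that a few more lines replace the computer calculation of [5].

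## 2. An inequality for the simplex

For $d=2,3$, let $T=\operatorname{conv}(v_0,\dots,v_d)$, where
$$
\begin{aligned}
d=2:&\quad v_0=(1,1),\quad v_1=(1,-1),\quad v_2=(-1,1);\\
d=3:&\quad v_0=(0,0,\sqrt3),\quad v_1=(2,0,0),\quad v_{2},v_3=(-1,\pm\sqrt3,0).
\end{aligned}
$$
The origin $o$ is the centroid of the facet opposite $v_0$. The $d$ pyramids with apex $o$ over the other facets tile $T$, and each has volume $1$. Thus $\operatorname{vol}T=d$.

**Proposition 2.** *If $d=2$ and $k\ge3$, or if $d=3$ and $k\ge2$, then $\mathbb EV_{T,o}^k<\mathbb EV_T^k$.*

We estimate both sides using the same fact. A uniform point in a $d$-dimensional pyramid with apex $z$ can be written as $z+r(U-z)$, where $U$ is uniform in the base and $r$ is independent of $U$, with density $d\,r^{d-1}$ on $[0,1]$. Put
$$\rho_d=\mathbb E r^k=\frac d{k+d}.$$

### The lower bound

The following inequality is known; see Cox and Kemperman [2].

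**Lemma 3.** *Let $k\ge2$ be an integer. If $\xi_0,\dots,\xi_n$ are independent, with mean zero and finite $k$-th moments, then $\mathbb E|\sum\xi_i|^k\ge\sum\mathbb E|\xi_i|^k$.*

*Proof.* By induction it suffices to treat two variables. Let $\varphi(x)=|x|^k$ and $\psi(x)=\mathbb E\varphi(x+\xi_0)-\varphi(x)$. Since $\varphi''$ is convex, Jensen's inequality gives $\psi''\ge0$. A second application gives $\mathbb E\psi(\xi_1)\ge\psi(0)$, which is the claim. ∎

Let $M_d=\mathbb EV_S^k$, where $S$ is any $d$-simplex of volume one.

**Lemma 4.** *For $d,k\ge2$,*
$$M_d\ \ge\ (d+1)\,\rho_d^{\,d}\left(\frac{k+d-1}{k+d}\right)^{d}\binom{k+d}{d}^{-1}M_{d-1}.$$

*Proof.* Write the random points as columns of barycentric coordinates, so that $M_d=\mathbb E|\det(X_0,\dots,X_d)|^k$. Viewing $S$ as a pyramid, we have $X_i=(r_iU_i,\,1-r_i)$, where $U_i$ is the barycentric coordinate vector of a uniform point in a $(d-1)$-simplex. Put
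$$\mu=\frac{\mathbb Er^{k-1}}{\mathbb Er^k}=\frac{k+d}{k+d-1}.$$
The first $d$ rows of the matrix sum to $(r_0,\dots,r_d)$. We may therefore replace the last row by $(1-\mu r_0,\dots,1-\mu r_d)$. Expanding along this row gives
$$\det(X_0,\dots,X_d)=r_0\cdots r_d\sum_{i=0}^d A_i\Big(\frac1{r_i}-\mu\Big),$$
where $A_i=\pm\det(U_j:j\ne i)$. Note that $\mathbb E|A_i|^k=M_{d-1}$.

Reweight the probability measure by the density $(r_0\cdots r_d)^k/\rho_d^{\,d+1}$. The variables $r_i,U_i$ remain independent, and by the choice of $\mu$ each $1/r_i-\mu$ now has mean zero. Apply Lemma 3 conditionally on the $U_i$, and return to the original measure. This gives
$$M_d\ge\sum_{i=0}^d\mathbb E\Big|A_i(1-\mu r_i)\prod_{j\ne i}r_j\Big|^k=(d+1)\,M_{d-1}\,\rho_d^{\,d}\;\mathbb E|1-\mu r|^k.$$
Finally,
$$\mathbb E|1-\mu r|^k\ge d\int_0^{1/\mu}(1-\mu t)^k\,t^{d-1}\,\mathrm dt=\mu^{-d}\binom{k+d}d^{-1}.\qquad∎$$

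For independent uniform $s,t\in[0,1]$ we have $M_1=\mathbb E|s-t|^k=\frac{2}{(k+1)(k+2)}$. Two applications of Lemma 4 give
$$M_2\ge\frac{12\,\rho_2^2}{(k+2)^4}=\frac{48}{(k+2)^6},\qquad M_3\ge\frac{1152\,\rho_3^3}{(k+1)(k+2)^4(k+3)^4}.$$
Since $\operatorname{vol}T=d$, it follows that for $k\ge2$
$$\mathbb EV_T^k\ge\rho_d^{\,d}\,\lambda_d(k),\tag{1}$$
where
$$\lambda_2(k)=\frac{12\cdot2^k}{(k+2)^4},\qquad \lambda_3(k)=\frac{1152\cdot3^k}{(k+1)(k+2)^4(k+3)^4}.$$
The quotients
$$\frac{\lambda_2(k+1)}{\lambda_2(k)}=2\Big(\frac{k+2}{k+3}\Big)^4,\qquad \frac{\lambda_3(k+1)}{\lambda_3(k)}=3\,\frac{k+1}{k+2}\Big(\frac{k+2}{k+4}\Big)^4$$
increase with $k$, and they first exceed $1$ at $k=4$ and $k=6$, respectively. Hence, for all $k$,
$$\lambda_2(k)\ge\lambda_2(4)=\frac4{27},\qquad \lambda_3(k)\ge\lambda_3(6)=\frac1{224}.\tag{2}$$

### The upper bound

Now use the pyramids with apex $o$. A uniform point of $T$ is $rY$, where $Y$ is obtained by choosing one of the $d$ facets through $v_0$ with equal probabilities, and then a uniform point in it. Therefore
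$$\mathbb EV_{T,o}^k=\rho_d^{\,d}\;\mathbb EW^k,\qquad W=\frac1{d!}\,|\det(Y_1,\dots,Y_d)|,\tag{3}$$
where the $Y_i$ are independent copies of $Y$.

The function $|\det(y_1,\dots,y_d)|/d!$ is convex in each argument. It equals $0$ or $1$ when all its arguments are vertices of $T$. So
$$\operatorname{vol}\operatorname{conv}(o,y_1,\dots,y_d)\le1\qquad\text{for all }y_1,\dots,y_d\in T.\tag{4}$$
In particular $W\le1$. Thus $\mathbb EW^k$ decreases with $k$, and we need only low moments.

**The triangle.** Here $Y$ is $(1,s)$ or $(s,1)$, with $s$ uniform in $[-1,1]$. So $W$ is $|s-t|/2$ or $(1-st)/2$, each with probability $\frac12$, where $t$ is an independent copy of $s$. Hence
$$\mathbb EW^3=\frac12\cdot\frac1{10}+\frac12\cdot\frac{1+3\cdot\frac19}{8}=\frac2{15}.\tag{5}$$

**The tetrahedron.** If $Z_1,\dots,Z_d$ are independent copies of a bounded random vector $Z\in\mathbb R^d$, then expanding the determinants gives the familiar identity
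$$\mathbb E\det(Z_1,\dots,Z_d)^2=d!\,\det\mathbb E(ZZ^{\mathsf T}).\tag{6}$$
Let $k\ge2$ and take $Z=|Y|^{k/2-1}Y$. Since $|\det(Y_1,Y_2,Y_3)|\le|Y_1||Y_2||Y_3|$, we have $(6W)^k\le\det(Z_1,Z_2,Z_3)^2$. The matrix $\mathbb E(ZZ^{\mathsf T})$ has trace $\mathbb E|Y|^k$. By (6) and the AM–GM inequality for its eigenvalues,
$$\mathbb EW^k\le6^{1-k}\Big(\tfrac13\,\mathbb E|Y|^k\Big)^3.$$

By symmetry we may compute $\mathbb E|Y|^k$ on one facet. There $Y=av_1+bv_2+cv_0$, with uniform barycentric coordinates $(a,b,c)$, and
$$
\begin{aligned}
|Y|^2&=4(a^2-ab+b^2)+3c^2,\\
|Y|^4&=16(a^4-2a^3b+3a^2b^2-2ab^3+b^4)+24(a^2-ab+b^2)c^2+9c^4.
\end{aligned}
$$
The beta integral $\mathbb E\,a^ib^jc^l=2\,i!\,j!\,l!/(i+j+l+2)!$ gives
$$\mathbb E|Y|^2=\frac{4\cdot3+3\cdot2}{12}=\frac32,\qquad \mathbb E|Y|^4=\frac{16\cdot36+24\cdot6+9\cdot24}{360}=\frac{13}5.$$
Consequently, using Cauchy–Schwarz for the third moment,
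$$\mathbb EW^2\le\frac1{48},\qquad \mathbb EW^4\le\Big(\frac{13}{90}\Big)^3<\frac1{300},\qquad \mathbb EW^3\le\frac1{\sqrt{48\cdot300}}=\frac1{120}.\tag{7}$$

### Proof of Proposition 2

By (1) and (3), it suffices to show that $\mathbb EW^k<\lambda_d(k)$. From (2), (5), (7) and the values $\lambda_3(2)$ and $\lambda_3(3)$, we get
$$
\begin{aligned}
d=2,\ k\ge3:&\qquad \mathbb EW^k\le\tfrac2{15}<\tfrac4{27}\le\lambda_2(k),\\
d=3,\ k=2:&\qquad \mathbb EW^2\le\tfrac1{48}<\tfrac{27}{1250}=\lambda_3(2),\\
d=3,\ k=3:&\qquad \mathbb EW^3\le\tfrac1{120}<\tfrac6{625}=\lambda_3(3),\\
d=3,\ k\ge4:&\qquad \mathbb EW^k\le\tfrac1{300}<\tfrac1{224}\le\lambda_3(k).\qquad∎
\end{aligned}
$$

## 3. Proof of Theorem 1(b) and (c)

For $0<\varepsilon<1$, let $L=\operatorname{conv}(T\cup\{-\varepsilon v_0\})$. This polytope has volume $(1+\varepsilon)\operatorname{vol}T$, and $-\varepsilon v_0$ is a vertex of it lying outside $T$. Cut this vertex off by a hyperplane, so that the removed cap $C$ misses $T$ and has diameter at most $\varepsilon$. Let $K$ be the remaining polytope. Then $T\subset K\subset L$.

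Choose $d+1$ independent uniform points in $L$, and let $N$ be the number of them in $C$. Put $m_j=\mathbb E(V_L^k\mid N=j)$. Then $m_0=\mathbb EV_K^k$, and $\mathbb EV_L^k$ is an average of $m_0,\dots,m_{d+1}$ with positive weights. It therefore suffices to show that
$$m_j<m_0\qquad\text{for all }j\ge1.\tag{8}$$

As $\varepsilon\to0$, the body $K$ tends to $T$ and the cap $C$ shrinks to $o$. For fixed $k$, this gives
$$m_0\to\mathbb EV_T^k,\qquad m_1\to\mathbb EV_{T,o}^k,\qquad m_j\to0\quad(j\ge2).$$
So for each $k$ covered by Proposition 2, inequality (8) holds for all sufficiently small $\varepsilon$.

It remains to choose $\varepsilon$ independently of $k$. By (4) and uniform continuity, there is $\varepsilon_0>0$ such that $V_L\le\frac32$ whenever $\varepsilon<\varepsilon_0$ and $N\ge1$. On the other hand, $T\subset K$ and $\operatorname{vol}K\le2\operatorname{vol}T$, so
$$\mathbb P\big(V_K>\tfrac74\big)\ge2^{-d-1}\,\mathbb P\big(V_T>\tfrac74\big)=:\gamma.$$
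Here $\gamma>0$, because $\operatorname{vol}T\ge2$. Hence there is $k_0$ such that
$$m_j\le(3/2)^k<\gamma\,(7/4)^k\le m_0$$
for all $j\ge1$, $k\ge k_0$ and $\varepsilon<\varepsilon_0$. Only finitely many exponents remain, so one sufficiently small $\varepsilon$ works for all of them. ∎

## 4. Proof of Theorem 1(a)

Like Rademacher's proof, this one rests on three classical inequalities. Let $K$ be a planar convex body.

- **Blaschke's inequality** [10, Notes for §8.2.3]: $\mathbb EV_K\le\frac1{12}\operatorname{vol}K$.
- **Busemann's inequality** for compact sets ([7]; see also [3, Theorem 4.1] and [6]): if $S\subset\mathbb R^2$ is compact with positive area, then $\mathbb EV_{S,o}\ge\frac4{9\pi^2}\operatorname{vol}S$. The constant is the value for a disc centred at $o$.
- **The isotropic inradius bound** [4, Theorem 4.1]: if a uniform point of $K$ has mean $o$ and covariance matrix $I$, then $K$ contains the disc of radius $\sqrt2$ about $o$.

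We first show that, for $k=1,2$,
$$\mathbb EV_{K,x}^k\ge\mathbb EV_K^k\qquad\text{for all }x\notin K.\tag{9}$$

For $k=1$, translate so that $x=o$. Then $K$ and $-K$ are disjoint, so $S=K\cup(-K)$ has twice the area of $K$. Changing the sign of a vector does not change the absolute value of a determinant, so $V_{K,o}$ and $V_{S,o}$ have the same law. Hence
$$\mathbb EV_{K,o}\ge\frac8{9\pi^2}\operatorname{vol}K>\frac1{12}\operatorname{vol}K\ge\mathbb EV_K.$$

For $k=2$, apply an affine map so that the mean is $o$ and the covariance is $I$. By (6),
$$\mathbb EV_{K,x}^2=\tfrac12\det(I+xx^{\mathsf T})=\tfrac12(1+|x|^2)\qquad\text{for every }x\in\mathbb R^2.$$
Averaging over $x\in K$ gives $\mathbb EV_K^2=\frac32$. If $x\notin K$, then $|x|^2\ge2$, and (9) follows.

Now let $K\subseteq L$ and $p=1-\operatorname{vol}K/\operatorname{vol}L$. Keep only the samples from $L$ with at most one point outside $K$. By (9),
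$$\mathbb EV_L^k\ge\big((1-p)^3+3p(1-p)^2\big)\,\mathbb EV_K^k\ge(1-3p^2)\,\mathbb EV_K^k.$$
Place $o$ in the interior of $K$. Among the convex bodies $L\cap sK$, $s\ge1$, choose a chain from $K$ to $L$ in $n$ steps with equal increments of area. Each step has $p\le q/n$, where $q=\operatorname{vol}L/\operatorname{vol}K$. Thus, for large $n$,
$$\mathbb EV_L^k\ge(1-3q^2/n^2)^n\,\mathbb EV_K^k.$$
Letting $n\to\infty$ proves (a) and completes the proof of Theorem 1. ∎

## 5. Supplement: the first moment in dimension three

**Proposition 5.** *The pair in Theorem 1(c) can be chosen to work for all $k\ge1$. In particular, $k_3=1$.*

*Proof.* By Section 3, it suffices to show that $\mathbb EV_{T,o}<\mathbb EV_T$ for $d=3$. As in [5], we quote the theorem of Buchta and Reitzner [1]. For our tetrahedron of volume $3$, it says that
$$\mathbb EV_T=3\Big(\frac{13}{720}-\frac{\pi^2}{15015}\Big)>0.052.$$

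By Vitale's formula [11], $\mathbb EW=\frac16\,\mathbb E|\det(Y_1,Y_2,Y_3)|$ is the volume of the convex body with support function $h(u)=\frac12\mathbb E|\langle u,Y\rangle|$. Urysohn's inequality bounds this volume by $\frac{4\pi}3\bar h^3$, where $\bar h$ is the mean of $h$ over the unit sphere. Since $\mathbb E|Y|^2=\frac32$, we have $\bar h=\frac14\mathbb E|Y|\le\frac14\sqrt{3/2}$. Now (3), which also holds for $k=1$, gives
$$\mathbb EV_{T,o}=\Big(\frac34\Big)^3\,\mathbb EW\le\frac{27\sqrt6\,\pi}{4096}<0.051.\qquad∎$$
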